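\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Spectral Statistics of the Localized Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the full statistics, on the scale of the mode spacing, of the
field transmitted through a quasi-1D sample much longer than the
localization length. In the isotropic scattering model with any number
$N$ of channels, the field is a fixed speckle pattern multiplied by a
function of frequency whose poles and zeros form independent Poisson
processes. There are $(1-N^{-2})/3$ zeros per pole when time-reversal
symmetry holds and none when it is broken. The field normalized by the
square root of the total transmission is consequently a random telegraph
signal in frequency, rather than the Gaussian process proposed earlier.
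Its correlation function is found in closed form with and without
absorption.
\end{abstract}

\maketitle

The wave emerging from a multiple-scattering sample forms a speckle
pattern that changes as the frequency is tuned. At a single frequency,
the statistics of this pattern in a quasi-1D sample are well understood.
The intensity obeys the Rayleigh law with a random mean proportional to
the total transmission \cite{Kogan,Rossum}, whose distribution has been
followed into the localized regime for broken time-reversal symmetry
\cite{Langen}. Chabanov and Genack \cite{CG} analyzed microwave
measurements in terms of the corresponding mixture of Gaussian fields.
They concluded that, for localized as well as diffusive waves, the field
divided by the square root of the total transmission is a Gaussian
process in frequency, independent of the total transmission. This is a
statement about joint distributions, which statistics at a single
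frequency do not determine.

Several features of the joint statistics are known. For localized waves
one eigenchannel dominates, so that the output pattern does not depend on
the illumination \cite{Pena} and resembles that of a nearly resonant mode
\cite{Shi}. Closest to the present problem is the work of Schomerus
\cite{Schomerus}, who obtained the distribution of the frequency
derivative of the phase, exactly for one channel and approximately for
many. The frequencies of localized modes obey Poisson statistics
\cite{Poisson}. They do not fix the field, however, since a transmission
amplitude may vanish between resonances \cite{Lee}. To our knowledge,
neither the density of these zeros nor the law of the field as a function
of frequency has been found for a localized multichannel sample.

In this Letter, we derive both in the limit of a long sample, for any
number of channels. The result gives every joint distribution of the
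relative field over sources, detectors, and frequencies on the scale of
the mode spacing, and it includes absorption and pulsed excitation. The
Gaussian speckle pattern of Ref.~\cite{CG} is recovered at each
frequency, but the process in frequency is not Gaussian. The pattern is
frozen, and only its overall amplitude and sign vary. In a wide sample
with time-reversal symmetry there is one zero for every three modes.

We use the isotropic model that underlies the
Dorokhov-Mello-Pereyra-Kumar equation \cite{RMP}, with its usual
dependence on frequency \cite{Laguerre}. The sample has $N$ channels and
length $L$, in units of the localization length. The wave velocity is
unity and $\omega$ is the detuning from a reference frequency. With
time-reversal symmetry, the $2N\times2N$ transfer matrix in a basis of
standing waves obeys the Stratonovich equation
\begin{equation}
dM=(dW+\omega J\,dx)M,\qquad
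J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\label{model}
\end{equation}
with $dW=\sum_iX_i\,dB_i$. The $B_i$ are independent standard Brownian
motions. The $X_i$ are a basis of the real symmetric matrices that
anticommute with $J$, with $\tr X_iX_j=2\delta_{ij}$, so that for any
symmetric $P$,
\begin{equation}
\sum_iX_i\tr(X_iP)=P+JPJ .
\label{complete}
\end{equation}

We refer to orthogonal matrices that commute with $J$ as rotations. They
form the group $U(N)$. In the isotropic ensemble, $M$ is multiplied on
each side by an independent, uniformly distributed rotation that does not
depend on $\omega$. Since the noise is invariant under conjugation by
rotations, the sample can be cut into independent segments, each of which
is isotropic in this sense. The statistics are stationary in frequency,
because a real shift of $\omega$ is removed by the rotation
$e^{\omega Jx}$.

The transmission matrix $t$ is the inverse of the diagonal block of $M$
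that belongs to the eigenvalue $-i$ of $J$. Flux conservation gives
$\|t\|\le1$ for $\mathrm{Im}\,\omega\ge0$. At $\omega=0$, $M$ equals
$\mathrm{diag}(e^{x_j},e^{-x_j})$ up to rotations, and $t$ has singular
values $1/\cosh x_j$. We take from the theory at a single frequency the
fact that $x_j/L\to N+1-j$ \cite{RMP}.

Let $\Delta=\pi/NL$ be the mean mode spacing and $z=\omega/\Delta$. Our
main result is that, as $L\to\infty$ at fixed $N$,
\begin{equation}
\frac{t(\omega)}{\|t(0)\|}\Rightarrow uv^Tf(z),\qquad
f(z)=\frac{\prod_j(1-z/z_j)}{\prod_j(1-z/p_j)} .
\label{main}
\end{equation}
Here $u$ and $v$ are uniformly distributed unit vectors in
$\mathbb C^N$, the $p_j$ are a Poisson process of unit density on the
real axis, and the $z_j$ are a Poisson process on the real axis of
density
\begin{equation}
\rho=\frac13\Big(1-\frac1{N^2}\Big).
\label{rho}
\end{equation}
All four are independent, and the products are limits over symmetric
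intervals. When time-reversal symmetry is broken, Eq.~(\ref{main}) holds
with $\rho=0$. The limit has the following precise meaning. The left side
is a ratio of two entire functions, with denominator
$\det t(0)/\det t(\omega)$. These converge jointly in distribution,
uniformly on compact sets of complex $z$, to the numerator and
denominator on the right. The $z_j$ are limiting zeros of the elements of
$t$. They differ from the zeros of $\det t$ studied in Ref.~\cite{Kang},
which are absent from this model.

We first draw the consequences of Eq.~(\ref{main}). For a source in
channel $a$, the total transmission is $T_a=\sum_b|t_{ba}|^2$, and the
normalized field of Ref.~\cite{CG} is $E'_b=t_{ba}\sqrt{N/T_a}$. Since
$f$ is real on the real axis, we have at any finite set of frequencies
\begin{equation}
E'_b(z)\Rightarrow\sqrt N\,u_b\,(-1)^{\mathcal N(z)},\qquad
\frac{T_a(z)}{T_a(0)}\Rightarrow f(z)^2 ,
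\label{telegraph}
\end{equation}
where $\mathcal N(z)$ counts the poles and zeros between $0$ and $z$, and
the phase of $v_a$ is absorbed in $u$. For large $N$, $\sqrt N u_b$ is a
Gaussian speckle pattern. Because $E'$ is bounded, its moments also
converge,
\begin{align}
\av{E'_b(z)E'_b(0)^*}&\to e^{-2(1+\rho)|z|},\label{fieldcorr}\\
\av{|E'_b(z)|^2|E'_b(0)|^2}&\to 2N/(N+1).\label{intcorr}
\end{align}
In a wide sample the field correlation thus decays as $e^{-8|z|/3}$,
while the intensity correlation stays at 2. For a Gaussian process, the
Siegert relation would instead make the latter fall to 1.

The normalized field is also not independent of the total transmission.
With $\ell_a=\ln[T_a(z)/T_a(0)]$ and real $q$,
\begin{equation}
\begin{split}
\av{e^{iq\ell_a}}&\to e^{-2\pi(1+\rho)|z|q\tanh\pi q},\\
\av{E'_b(z)E'_b(0)^*e^{iq\ell_a}}&\to
e^{-2\pi(1+\rho)|z|q\coth\pi q}.
\end{split}
\label{joint}
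\end{equation}
The second line is not the product of the first line and
Eq.~(\ref{fieldcorr}). These averages follow from the Poisson formula
$\av{\prod_j\phi(p_j)}=\exp\int(\phi-1)dp$. The substitution
$1-z/p=\pm e^y$ reduces them to
$\int(1-\cos2qy)\,dy/[4\sinh^2(y/2)]=2\pi q\coth2\pi q-1$ and
$\int\cos2qy\,dy/[4\cosh^2(y/2)]=2\pi q/\sinh2\pi q$.

Uniform absorption at the amplitude rate $\gamma\Delta$ replaces $z$ by
$z+i\gamma$. Let $\vartheta(p)$ be the angle subtended at $p$ by the
segment from $i\gamma$ to $z+i\gamma$, with $z>0$. Along this segment,
each pole advances the phase of $f$ by $\vartheta$ and each zero retards
it by $\vartheta$. Equation~(\ref{intcorr}) is unchanged, while
Eq.~(\ref{fieldcorr}) becomes
\begin{equation}
\av{E'_b(z)E'_b(0)^*}\to e^{-(1+\rho)I_c+i(1-\rho)I_s},
\label{absorb}
\end{equation}
where $I_c=\int(1-\cos\vartheta)dp$ and $I_s=\int\sin\vartheta\,dp$.
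Setting $R^2=\gamma^2+z^2/4$ and $p=z/2+R\tan(y/2)$ gives
\begin{equation}
I_c=4R\,\mathbf E-4\gamma^2\mathbf K/R,\qquad
I_s=2\gamma z\,\mathbf K/R,
\end{equation}
with complete elliptic integrals of modulus $z/2R$. Since
$\int\vartheta\,dp=\pi z$, the phase advances on average by
$\pi(1-\rho)$ per mode. In a wide sample this is $2\pi/3$, and it rises
to $\pi$ when time-reversal symmetry is broken.

Equation~(\ref{main}) also determines the response to a pulse with a
smooth spectrum $\phi(z)$ of compact support. The poles of $t$ approach
the distinct points $p_j$ from below and their residues converge. The
field at delay $y/\Delta$, divided by $\|t(0)\|$, therefore tends to
$u_bv_a\int\phi(z)f(z+i0)e^{-izy}dz$. The same speckle pattern appears at
all such delays.

To demonstrate Eq.~(\ref{main}), we study $A(\omega)=\Lambda^kM(\omega)$,
the matrix of $k\times k$ minors of $M$. The determinant of $t^{-1}$ is a
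matrix element of $A$ for $k=N$, and its cofactors are matrix elements
for $k=N-1$. We show that $A(\omega)$ is close to $A(0)$ times a product
of linear factors, that the roots of these factors become Poisson
distributed, and that their densities are in the ratio (\ref{rho}).
Below, $A$ and $A'$ stand for $A(0)$ and $\partial_\omega A(0)$, and $C$
denotes constants independent of length. For $N=1$, only $k=N$ is needed.

The estimates rest on a bound for fractional moments, a device familiar
from localization theory \cite{AM}. Cut a sample at $p$ points, and let
$Z\ge1$ be the product over $k=N-1,N$ of the ratio
$\prod_{\rm segments}\|A_{\rm segment}\|/\|A\|$. Let $\phi\ge0$ be any
function of the segments that is unchanged when they are separately
rotated on either side. Then
\begin{equation}
\av{\phi Z^\alpha}\le C_\alpha^{\,p}\av\phi,\qquad0<\alpha<1 .
\label{cut}
\end{equation}

It suffices to prove this for one cut and then to average over the
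rotations at the cuts one at a time. Keeping only the leading singular
vectors of the two segments gives $Z\le|d_Nd_{N-1}|^{-1}$, where $d_k$ is
the leading $k\times k$ minor of $\mathrm{Re}\,U$ and $U$ is uniform in
$U(N)$. (The ratio $d_{N-1}/d_N$ appears in the composition rule of
Ref.~\cite{Schomerus}.) The singular values of $\mathrm{Re}\,U$ are
$\sigma_j=|\cos\theta_j|$, where the $e^{2i\theta_j}$ are the eigenvalues
of $U^TU$. Their density is proportional to
$\prod_{i<j}|\sin(\theta_i-\theta_j)|$, which is at most
$C\prod_{j>1}\sigma_j$ if $\sigma_1$ is the smallest. We have
$|d_N|=\prod_j\sigma_j$. The minor $d_{N-1}$ is an element, between
independent uniform real unit vectors, of the adjugate of
$\mathrm{Re}\,U$, whose norm is $\prod_{j>1}\sigma_j$. A component of a
uniform unit vector has a finite moment of order $-\alpha$, so
\begin{equation}
\av{|d_Nd_{N-1}|^{-\alpha}}\le
C\!\int\! d^N\theta\,\sigma_1^{-\alpha}\prod_{j>1}\sigma_j^{1-2\alpha}
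<\infty .
\label{minors}
\end{equation}
This proves Eq.~(\ref{cut}).

It follows that $A$ approaches rank one exponentially fast. Let
$\delta=\|\Lambda^2A\|/\|A\|^2\le1$ be the ratio of its second to its
first singular value. For two segments, $\delta\le\delta_1\delta_2Z^2$.
By Eq.~(\ref{cut}), $\av{\delta^{1/4}}$ is submultiplicative in length up
to a constant. It tends to zero because the $x_j$ grow at distinct
positive rates. Hence it decays exponentially, as does every positive
moment of $\delta$.

We now divide the sample into $n=\lfloor L/m\rfloor$ equal blocks, each
made of $m=\lfloor L^{1/4}\rfloor$ slabs of equal thickness between 1 and
2. For one block, define
\begin{equation}
\tau=\frac{\tr A^\dagger A'}{\tr A^\dagger A},\quad
r=\sup_{|\omega|\le\epsilon}
\frac{\|A(\omega)-(1+\omega\tau)A\|}{\|A\|}.
\end{equation}
Both are unchanged by rotations of the block. The number $\tau$ is real.
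Its distribution is symmetric, since conjugation by
$\mathrm{diag}(1,-1)$ reverses $J$ and preserves the law of the noise. We
claim that, for $\alpha=7/8$, large $m$, and $m^2\epsilon^\alpha\le1$,
\begin{gather}
\av{|\tau|^\alpha}\le Cm,\qquad
\av{|\tau^{(N)}\tau^{(N-1)}|^\alpha}\le Cm^2,\label{tau}\\
\av{r^\alpha}\le C\epsilon^\alpha ,\label{rem}
\end{gather}
where the superscripts give $k$. The absence of a factor $m$ in
Eq.~(\ref{rem}) is what makes the linear approximation sufficient.

For slab $i$, let $b_i=\sup_{|\omega|\le1}\|A_i(\omega)\|$. This has
finite moments of all orders and, as $\|A_i\|\ge1$, it bounds the Taylor
coefficients of $A_i(\omega)/\|A_i\|$. The derivative for the block is
$A'=\sum_iA_{>i}A_i'A_{<i}$. Its $i$th term has norm at most $b_iZ\|A\|$,
with cuts on both sides of slab $i$. Equation~(\ref{tau}) follows from
Eq.~(\ref{cut}) and $(\sum y_i)^\alpha\le\sum y_i^\alpha$, with at most
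four cuts in each term of the product.

To prove Eq.~(\ref{rem}), expand $A(\omega)$ in the differences
$A_i(\omega)-A_i$. A term with $p$ differences requires at most $2p$
cuts. The part beyond $A+\omega A'$, relative to $\|A\|$, therefore has
an $\alpha$th moment of at most
$Cm\epsilon^{2\alpha}+\sum_{p\ge2}(Cm\epsilon^\alpha)^p
\le C\epsilon^\alpha$.
For the linear term, let $\delta_i$ be the sum of the ratios $\delta$ for
$A_{>i}$ and $A_{<i}$. Replacing these two matrices by their rank-one
parts turns $A$ and the $i$th term of $A'$ into multiples of the same
matrix, with errors of at most $CZ\delta_i\|A\|$ and
$Cb_iZ\delta_i\|A\|$. The distance of that term from the line through $A$
is thus at most
\begin{equation}
Cb_iZ\min(1,Z\delta_i)\|A\|\le Cb_iZ^{9/8}\delta_i^{1/8}\|A\| .
\end{equation}
Equation~(\ref{cut}) applies because $9\alpha/8<1$. The moments of
$\delta_i$ decay exponentially with the distance of the slab from the
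ends of the block, so the sum over $i$ is bounded independently of $m$.
Since $\tau A$ is the projection of $A'$ on the line through $A$,
Eq.~(\ref{rem}) follows.

We next relate the tail of $\tau$ to a count of zeros. A real
$2N\times k$ matrix $\Psi$ of rank $k$ with $\Psi^TJ\Psi=0$ spans a
subspace that carries no flux, which we call a null plane. Rotations act
transitively on null planes, and $M$ maps null planes to null planes for
real $\omega$. For two null planes with orthonormal bases $\Theta$ and
$\Psi$, consider the matrix element
$g(\omega)=\det[\Theta^TJM(\omega)\Psi]$ of $A(\omega)$ for one block.
Let $\mathcal N_y$ be the number of its zeros in $0<\omega<y$. We show
below that
\begin{equation}
\av{\mathcal N_y}=[\nu_k+o(1)]\frac{Ly}{n},\quad
\nu_N=\frac N\pi,\quad\nu_{N-1}=\frac{N^2-1}{3\pi N},
\label{dens}
\end{equation}
where $o(1)$ does not depend on $y$.

Take $\epsilon=4y$ and write $g(\omega)/g(0)=1+\omega\tau+e(\omega)$.
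For $|\omega|\le\epsilon$ we have $|e|\le\tilde r=r\|A\|/|g(0)|$.
Averaging over the two end rotations with Eq.~(\ref{minors}) gives
$\av{\tilde r^\alpha}\le C\epsilon^\alpha$. If $\tilde r\le\eta<1/2$,
Cauchy's estimate gives $|e'|\le\eta/(3y)$ on $[0,y]$. A zero then
requires $-\tau y\ge1-\eta$, in which case $g$ is monotonic. Hence
\begin{equation}
\mathbf 1\{-\tau y>1+\eta\}\le\mathcal N_y\le
\mathbf 1\{-\tau y\ge1-\eta\}.
\label{sandwich}
\end{equation}
In all cases, Jensen's formula gives
$\mathcal N_y\le\ln(1+\epsilon|\tau|+\tilde r)/\ln4$, which has bounded
moments of all orders. For $y$ of order $1/L$, H\"older's inequality
bounds the contribution of $\tilde r>\eta$ to $\av{\mathcal N_y}$ by
$C\Pr(\tilde r>\eta)^{13/14}=O(L^{-13/16})=o(1/n)$. Letting $\eta\to0$
and using the symmetry of $\tau$, we obtain
\begin{equation}
n\Pr(\pm\tau>L/q)\to\nu_kq,\qquad q>0 .
\label{tail}
\end{equation}
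By Eq.~(\ref{tau}), the probability that both $|\tau^{(N)}|$ and
$|\tau^{(N-1)}|$ exceed $L/q$ in some block is
$O(nm^2L^{-7/4})=O(L^{-1/2})$. The blocks $j=1,\dots,n$ are independent.
The points $-L/\tau_j$ for the two values of $k$ therefore converge to
independent Poisson processes with densities $\nu_k$.

Distant points contribute no further factor to
$f_k(\omega)=\prod_j(1+\omega\tau_j)$. The left inequality in
Eq.~(\ref{sandwich}) gives $\Pr(|\tau|>2/y)\le C(my+y^\alpha)\le Cmy$ for
$1/L\le y\le L^{-4/7}/4$. Integrating this tail gives, for $\eta<1$,
\begin{equation}
nL^{-2}\av{\tau^2\,\mathbf 1\{|\tau|\le\eta L\}}\le C\eta+CL^{-3/28}.
\end{equation}
By symmetry, the left side is both the mean square of $\sum\tau_j/L$ and
the mean of $\sum(\tau_j/L)^2$, with the sums taken over
$|\tau_j|\le\eta L$. The product of these factors thus tends to 1, for
bounded $L\omega$, as $L\to\infty$ and then $\eta\to0$. In the variable
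$z=\nu_NL\omega$, $f_N$ and $f_{N-1}$ converge to the two products in
Eq.~(\ref{main}), with $\rho=\nu_{N-1}/\nu_N$.

The blocks can now be multiplied. Write each as
$(1+\omega\tau_j)A_j$ plus a remainder and expand the product. Take
$\epsilon$ proportional to $1/L$. By the Poisson limit, the probability
that $|1+\omega\tau_j|\ge\eta$ for all $j$ on the circle
$|\omega|=\epsilon$ tends to 1 as $L\to\infty$ and then $\eta\to0$. In
that event, the whole sample obeys on the circle
\begin{equation}
\frac{\|A(\omega)/f_k(\omega)-A\|}{\|A\|}\le
\sum_{I\ne\emptyset}Z_I\prod_{j\in I}\frac{r_j}{\eta},
\label{product}
\end{equation}
where $I$ runs over sets of blocks and $Z_I$ has cuts at their ends. By
Eqs.~(\ref{cut}) and (\ref{rem}), the $\alpha$th moment of the right side
is at most $[1+C(\epsilon/\eta)^\alpha]^n-1$. This vanishes because
$n\epsilon^\alpha=O(L^{-1/8})$. The maximum principle then gives
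$\|A(\omega)-f_k(\omega)A\|/\|A\|\to0$ in probability, uniformly in the
disk.

At $\omega=0$, the determinant and the adjugate of $t^{-1}$ have
magnitudes $\prod_{j\le k}\cosh x_j\ge2^{-k}\|A\|$. Their relative errors
therefore vanish as well. Finally, $t(0)/\|t(0)\|$ tends to a matrix
$uv^T$ of rank one. The end rotations make $u$ and $v$ uniform and
independent of each other and of the $\tau_j$. This establishes
Eq.~(\ref{main}), given Eq.~(\ref{dens}).

To calculate the densities in Eq.~(\ref{dens}), we follow the null plane
$\Psi(x)=M(x)\Psi(0)$ and its frequency derivative at $\omega=0$. The
derivative is the tangent vector $T$ which maps $\Psi c$ to
$(\partial_\omega\Psi)c$ modulo the plane, for $c\in\mathbb R^k$. It is
transported by the noise and has the source $J\,dx$. The end rotations
make $\Psi(0)$ and $\Theta$ uniform. The planes $\Theta$ with $g=0$ form
an algebraic hypersurface. Apart from a subset of lower dimension,
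$\Theta^TJ\Psi$ has there a single pair of null directions, given by unit
vectors $\chi$ in $\Theta$ and $\psi$ in $\Psi$. The Kac-Rice formula
\cite{Kac} gives the density of zeros, averaged over $\Theta$, as
\begin{equation}
F(T)=\int\mu(d\Theta)\,|\chi^TJT\psi| ,
\label{crofton}
\end{equation}
where $\mu$ is a finite measure on the hypersurface. Thus $F$ is a
seminorm that is invariant under rotations. By stationarity in frequency,
$\av{\mathcal N_y}=y\av{F}$ at $x=L/n$.

Acting on $(\Psi,T)$ with a fixed transfer matrix $G$ produces the same
zeros as acting on $\Theta$ with $G^{-1}$. It multiplies $\mu$ by the
density of $G^{-1}\Theta$, which is smooth in $G$. Denoting the
derivative along $X_i$ by the same symbol, we conclude that
$|X_iF|\le CF$ and that $X_iF$ is Lipschitz in $T$. Moreover
$\sum_iX_i^2F=0$, because isotropic noise leaves $\Theta$ uniform on
average. It\^o's formula under the integral in Eq.~(\ref{crofton}) gives
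\begin{equation}
dF=\sum_iX_iF\,dB_i+D\,dx,\quad D=\partial_yF(T+yJ)\big|_{y=0},
\label{ito}
\end{equation}
with $|D|\le F(J)$. The derivative $D$ is two-sided for almost every $x$.
Indeed, in the frame of $x=0$ each quantity under the modulus is
continuously differentiable in $x$, and its simple zeros are isolated.
Averaging Eq.~(\ref{ito}) shows that $\nu_k=\lim_{x\to\infty}\av D$,
provided the limit exists.

For $k=N$ we have $\chi=\pm\psi$, and
$-\Psi^TJ\partial_\omega\Psi=\int\Psi^T\Psi\,dx$ is positive. On such
tangent vectors $F$ is linear, so $D=F(J)$. Along the curve
$e^{\omega J}\Psi$, $g$ has the form
$\pm\prod_{j=1}^N\sin(\omega+\theta_j)$, with $N$ zeros in an interval
$\pi$. Hence $\nu_N=N/\pi$, the density of modes.

For $k=N-1$, crossings occur in both directions and we need the
stationary distribution of $T$. It can be found by a construction modeled
on the Burke property of Brownian functionals and its matrix form
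\cite{Burke}. Let $H(x)=1+\int_0^x\Psi^T\Psi\,dx$ and
$P=\Psi H^{-1}\Psi^T$, and introduce a second null plane $\Phi$ with
\begin{equation}
\begin{split}
dP&=dW\,P+P\,dW-P^2dx,\\
d\Phi&=[dW-(P+JPJ)\,dx]\,\Phi .
\end{split}
\label{pair}
\end{equation}
We claim that the pair consisting of $P$ and the span of $\Phi$ is
stationary if $V=\Psi(0)$ has a distribution proportional to
\begin{equation}
\delta(V^TJV)\,e^{-\frac12\tr V^TV}dV
\label{gauss}
\end{equation}
and the span of $\Phi(0)$ is uniform and independent of $V$. Here
$\delta(\cdot)$ is the Dirac function on antisymmetric matrices.

To verify this, put $h_i=\tr X_iP$, and let $\hat X_i$ act on $P$ and
$\check X_i$ on $\Phi$. By Eq.~(\ref{complete}) and $PJP=0$, the two
drifts are $-\frac12\sum h_i\hat X_i$ and $-\sum h_i\check X_i$. The
generator is therefore
\begin{equation}
\sum_i(\hat X_i-h_i)\big(\tfrac12\hat X_i+\check X_i\big)
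+\tfrac12\sum_i\check X_i^2 .
\end{equation}
Transfer matrices preserve $\delta(V^TJV)dV$, so integration by parts
gives $\av{(\hat X_i-h_i)\phi}=0$ for any test function $\phi$. The last
term has zero mean for uniform $\Phi$. For a nonexploding diffusion with
smooth coefficients, a vanishing mean of the generator on smooth
functions of compact support implies stationarity \cite{Echeverria}.

This pair determines a stationary tangent vector. Choose the basis of
$\Phi(0)$ so that $\Psi^TJ\Phi=-1$ at $x=0$. Since
$d(\Psi^TJ\Phi)=\Psi^T\Psi H^{-1}\Psi^TJ\Phi\,dx$, we have
$\Psi^TJ\Phi=-H$ for all $x$. Then $-JPJ\Phi=J\Psi$, while $P\Phi$ lies
in the plane $\Psi$. Modulo that plane,
$d\Phi=dW\,\Phi+J\Psi\,dx$, which is the equation for
$\partial_\omega\Psi$. Let $T^*$ be the tangent vector defined by $\Phi$.
Take orthonormal bases $\hat\Psi$ and $\hat\Phi$, uniformly oriented in
the two planes, and write $P=\hat\Psi Q^{-1}\hat\Psi^T$. The components
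of $T^*\hat\Psi$ along $J\hat\Psi$ and along the two directions
orthogonal to $\hat\Psi$ and $J\hat\Psi$ are
\begin{equation}
T^*=\begin{pmatrix}Q\\SQ\end{pmatrix},\quad
S=\hat\Phi_\perp Y^{-1},\quad Y=(J\hat\Psi)^T\hat\Phi .
\label{stat}
\end{equation}
The $2\times k$ matrix $S$ is independent of $Q$. Under $V\to VG$, with
$G$ a $k\times k$ matrix, $\delta(V^TJV)dV$ scales as
$|\det G|^{2N-k+1}$. Hence $Q^{-1}$ is a real Wishart matrix with
$2N-k+1=N+2$ degrees of freedom. The same count for $k=N$ reproduces the
Laguerre ensemble of reflection delay times \cite{Laguerre}.

The difference $T^*-T$ is the vector $T^*(0)$ transported by $M$. Its
norm is at most $C\|T^*(0)\|\delta/d_k^2$, where $\delta$ is the ratio of
singular values introduced above and $d_k$ is the overlap of the initial
plane with the leading singular vector of $A$. It therefore tends to zero
in probability. By convexity, $D$ is continuous wherever it is two-sided,
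which by stationarity is almost surely the case at $T^*$. Since $D$ is
bounded, $\nu_{N-1}=\av{D(T^*)}$.

We evaluate this average from the tail of the stationary distribution, in
the manner of implicit renewal theory \cite{Goldie}. In coordinates
adapted to $\hat\Psi$, the basis $\hat\Phi$ consists of $k$ columns of a
uniform unitary matrix. Their imaginary part is formed by $Y$ and the
second row of $\hat\Phi_\perp$, and it spans a uniform hyperplane in
$\mathbb R^N$. The element $S_{21}$ is thus a standard Cauchy variable,
with $\av{|S_{21}|^\alpha}=1/\cos(\pi\alpha/2)$ for $0<\alpha<1$. The
second singular value of $S$ is at most $|\det Y|^{-1/2}$, which has a
finite mean by Eq.~(\ref{minors}). The mean of $Q$ is also finite. Up to
terms of finite mean,
\begin{equation}
S\simeq\|S\|\,e'w^T,\qquad T^*\simeq\|S\|\,e'(Qw)^T .
\label{rankone}
\end{equation}
By rotation invariance, $e'$ and $w$ are uniform unit vectors in
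$\mathbb R^2$ and $\mathbb R^k$, independent of each other and of
$\|S\|$. As $\av{|e'_2|}=2/\pi$, comparison with the Cauchy moments gives
\begin{equation}
\lim_{\alpha\to1}(1-\alpha)\av{\|S\|^\alpha}=1/\av{|w_1|}.
\label{cauchy}
\end{equation}

Only tangent vectors of the form $e'e^T$ are therefore needed, where $e$
is a unit vector in the plane and $e'$ is a unit vector orthogonal to
$\hat\Psi$ and $J\hat\Psi$. Turning $e$ into
$e\cos\theta+e'\sin\theta$ makes $g$ linear in $\cos\theta$ and
$\sin\theta$, with one zero in an interval $\pi$. So $F=\|T\|/\pi$ for
these vectors. Transfer matrices preserve their form, and
$X_i\ln\|T\|=\tr X_i(e'e'^T-ee^T)$. Equation~(\ref{complete}) then gives
$\sum_i(X_iF)^2=2F^2$.

Now apply Eq.~(\ref{ito}) to $(1+F)^\alpha$ in the stationary state. A
cutoff $e^{-\eta F}$ makes all terms bounded and is removed by dominated
convergence. The result is
\begin{equation}
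\av{(1+F)^{\alpha-1}D}=\frac{1-\alpha}{2}
\Big\langle(1+F)^{\alpha-2}\sum_i(X_iF)^2\Big\rangle .
\end{equation}
As $\alpha\to1$, the left side tends to $\nu_{N-1}$. The function
averaged on the right is Lipschitz in $T$, uniformly in $\alpha$, so the
terms of finite mean omitted from Eq.~(\ref{rankone}) drop out. Using
Eq.~(\ref{cauchy}), we find
\begin{equation}
\nu_{N-1}=\frac{\av{|Qw|}}{\pi\av{|w_1|}} .
\label{ratio}
\end{equation}

By invariance, $|Qw|$ is distributed as the length of the first column of
$Q$, which we write as $Q_{11}(1,\mathbf y)$. For a $k\times k$ Wishart
matrix $Q^{-1}$ with $k+3$ degrees of freedom, the partition theorem
\cite{Muirhead} shows that $1/Q_{11}$ is $\chi^2$ distributed with 4
degrees of freedom. It is independent of $\mathbf y\in\mathbb R^{k-1}$,
whose density is proportional to $(1+|\mathbf y|^2)^{-(k+4)/2}$. Thus
$\av{Q_{11}}=1/2$, and
\begin{equation}
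\av{|Qw|}=\frac{2\,\Gamma(\frac k2+2)}{3\sqrt\pi\,\Gamma(\frac{k+3}2)},
\quad
\av{|w_1|}=\frac{\Gamma(\frac k2)}{\sqrt\pi\,\Gamma(\frac{k+1}2)} .
\end{equation}
Equation~(\ref{ratio}) gives $\nu_{N-1}=k(k+2)/[3\pi(k+1)]$. This is
Eq.~(\ref{dens}), and it completes the derivation of Eqs.~(\ref{main})
and (\ref{rho}). The case $N=2$ provides a direct check. The planes are
then lines in $\mathbb R^4$, $F=\|T\|/\pi$, and the direction of $T^*$ is
uniform on a hemisphere about $J\hat\Psi$. Hence $\av D=1/(2\pi)$, in
agreement with $\rho=1/4$.

When time-reversal symmetry is broken, the $X_i$ span the Hermitian
matrices that anticommute with $J$, the rotations form
$U(N)\times U(N)$, and transposes become adjoints. The $x_j$ again grow
at distinct positive rates \cite{RMP}. The matrix $\mathrm{Re}\,U$ is
replaced by the mean of two independent unitary matrices, and the density
of the $\theta_j$ is at most $C\prod_{j>1}\sigma_j^2$.
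Equation~(\ref{cut}) remains valid. For $k=N-1$ alone it now holds for
all $\alpha<2$, since the unit vectors in $d_{N-1}$ are complex. This
gives $\av{|\tau^{(N-1)}|^{3/2}}\le Cm^{3/2}$. Because the $\tau_j$ are
independent and symmetric,
\begin{equation}
\Big\langle\Big|\sum_j\frac{\tau_j}{L}\Big|^{3/2}\Big\rangle\le
\sum_j\Big\langle\Big|\frac{\tau_j}{L}\Big|^{3/2}\Big\rangle
\le\frac C{\sqrt n},
\end{equation}
and so $f_{N-1}\to1$. For $k=N$, both $\tau$ and $g(\omega)/g(0)$ remain
real for real $\omega$. The reason is that $\det M$ does not depend on
$\omega$, while $\Lambda^N$ is a real representation of $SU(N,N)$ in
which each null plane is a real vector up to a phase. The arguments
leading to $\nu_N$ and to Eqs.~(\ref{tail}) and (\ref{product}) are then
unchanged, and Eq.~(\ref{main}) follows with $\rho=0$.

These results concern the isotropic model in the limit $L\to\infty$ at
fixed $N$, and the values for a wide sample are obtained afterward. We
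have not treated the crossover to diffusion or the motion of scatterers.
Since Eq.~(\ref{main}) is a limit in distribution, it determines the
averages of the normalized field but not those of the unnormalized field,
which are sensitive to rare, strongly transmitting configurations.

In conclusion, the field transmitted through a strongly localized
quasi-1D sample is, on the scale of the mode spacing, a single speckle
pattern multiplied by a ratio of two independent Poisson products
[Eq.~(\ref{main})]. Dividing by the square root of the total transmission
removes the magnitude of this ratio but leaves its sign, or its phase in
an absorbing sample. The normalized field is therefore neither a Gaussian
process in frequency nor independent of the total transmission. Its
correlation function measures the number of zeros per mode, which is
$1/3$ in a wide sample with time-reversal symmetry and vanishes when that
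symmetry is broken.

\end{document}
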